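\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Many PMC hypersurfaces in manifolds of finite volume]{On the existence of many PMC hypersurfaces in complete manifolds of finite volume}
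\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n+1}$, $3\le n+1\le 6$, be a complete Riemannian manifold with finite volume and bounded sectional curvature. We prove that for small $c>0$ there are at least $\gamma c^{-1/n}$ complete, almost embedded hypersurfaces of finite area and constant mean curvature $c$ in $M$, where $\gamma=\gamma(M)>0$. The result extends to positive prescribing functions $h$, and to metrics whose curvature is dominated by a slowly varying integrable function. It follows from a min-max theory for the $\cA^h$ functional, with any number of parameters, in which no area escapes to infinity and the min-max value is attained. The main tool is a bound for the area of a PMC boundary of bounded index in terms of the surrounding volume. This bound does not depend on the injectivity radius.
\end{abstract}

\maketitle

\section{Introduction}

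In a closed Riemannian manifold of dimension $3\le n+1\le 7$, min-max theory produces many hypersurfaces with a given mean curvature. Marques--Neves \cite{MN17} and Song \cite{Son23a} proved Yau's conjecture that there are infinitely many minimal ones. Zhou--Zhu \cite{ZZ19,ZZ20} constructed hypersurfaces of constant and of prescribed mean curvature (CMC and PMC), and Zhou \cite{Zho20} extended their construction to families with several parameters. Dey \cite{Dey23} used this extension to show that there are at least $\gamma c^{-1/(n+1)}$ hypersurfaces of constant mean curvature $c$ when $c$ is small; see also \cite{GMK25}.

Much less is known in complete manifolds of finite volume. Chambers--Liokumovich \cite{CL20} found one minimal hypersurface of finite area, and Song \cite{Son23b} found infinitely many in hyperbolic $3$-manifolds. Stryker \cite{Str24} asked whether there is a $c$-CMC hypersurface of finite area for every $c>0$, and constructed one for each small $c$. Recently Chambers, Dey, Liokumovich, Zhou and Zhu \cite{CDLZZ26} constructed one $h$-PMC hypersurface for every smooth integrable $h$ of positive width.

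The constructions of \cite{Str24,CDLZZ26} solve the problem in a sequence of compact manifolds and show that the solutions meet a fixed compact set. This makes the limit nonempty, but the rest of the area may still escape to infinity. The energy of the limit is therefore unknown, and different min-max problems could all lead to the same hypersurface. We remove this obstacle when $h$ is positive and the metric belongs to the following class.

\begin{defn}\label{d.tame}
A complete connected manifold $(M,g)$ is \emph{tame} if there is a smooth function $s:M\to(0,1]$ such that
\[
|\mathrm{sec}|\le s^{-2},\qquad |\nabla s|\le 1,\qquad |\nabla^2s|\le s^{-1},\qquad \int_M s^{-2}<\infty .
\]
A function $h\in C^\infty(M)$ is \emph{uniformly positive} if $\inf h>0$ and $\sup\,(h+|\nabla h|)<\infty$.
\end{defn}

Tame manifolds have finite volume. Taking $s$ constant shows that every complete manifold with finite volume and bounded sectional curvature is tame. Nothing is assumed about the topology of the ends or the way in which they collapse. Our main result is the following; $h$-PMC boundaries and the functional $\cA^h$ are defined in Section \ref{s.minmax}.

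\begin{thm}\label{t.main}
Let $(M^{n+1},g)$ be tame, $3\le n+1\le 6$. There is a constant $\gamma=\gamma(M,g)>0$ such that, for every uniformly positive $h$, the manifold $M$ contains at least
\[
m=\big\lfloor\gamma\,\|h\|_{L^1(M)}^{-1/n}\big\rfloor
\]
distinct nonempty $h$-PMC boundaries $\partial E_1,\dots,\partial E_m$ of finite area. They satisfy $\cA^h(E_1)>0$ and $\cA^h(E_{i+1})\ge\cA^h(E_i)+1$.
\end{thm}

\begin{cor}\label{c.cmc}
Let $M^{n+1}$, $3\le n+1\le 6$, be complete and connected, with finite volume and bounded sectional curvature; for instance, a locally symmetric manifold of finite volume. There is $\gamma'>0$ such that for all small $c>0$, $M$ contains at least $\gamma'c^{-1/n}$ complete, almost embedded $c$-CMC hypersurfaces of finite area. As $c\to0$, the largest of their areas tends to infinity, and so does the number of connected such hypersurfaces.
\end{cor}

The first two assertions are the case $h=c$ of the theorem. The last holds because $k$ connected hypersurfaces have at most $2^k$ unions. Closed manifolds are allowed, and for them the exponent $1/n$ improves that of \cite{Dey23}.

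The same method shows that min-max values are attained. The width $\bL^h$ in the next statement is given in Definition \ref{d.width}.

\begin{thm}\label{t.attained}
Let $M$ and $h$ be as in Theorem \ref{t.main}. Let $Z$ be a subcomplex of a finite cubical complex $X$, and let $\Phi:Z\to\cC(M)$ be an $\bF$-continuous family of subsets of a fixed compact set. If
\begin{equation}\label{e.nontrivial}
\max\Big\{0,\ \max_{z\in Z}\cA^h(\Phi(z))\Big\}<\bL^h(X,\Phi)<\infty,
\end{equation}
then there is a nonempty $h$-PMC boundary $\partial E$ of finite area with $\cA^h(E)=\bL^h(X,\Phi)$.
\end{thm}

Here is why no area is lost. A stable hypersurface that has large area in a region of small volume consists of many nearly parallel sheets. If it bounds a set $E$, then every second gap between the sheets lies outside $E$. When $h>0$, the two walls of such a gap bend away from each other, so the gap has a definite average thickness. Hence area is bounded by volume, and there is little volume near infinity. Related phenomena in closed manifolds are the multiplicity one convergence of CMC boundaries \cite{ZZ19,BST22} and Saturnino's area bounds for CMC surfaces of bounded index \cite{Sat21}. We need a quantitative local estimate that survives collapse. The passage from gaps in the volume spectrum to min-max problems for $\cA^h$ is Dey's \cite{Dey23}.

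We do not settle Stryker's question for all $c$, nor Yau's conjecture for manifolds of finite volume; our area estimate degenerates as $h\to0$. Our theorems also do not contain that of \cite{CDLZZ26}, which needs no condition on the curvature, on the sign of $h$, or on the dimension $n+1\ge3$.

\subsection*{Statement on AI use}
This article was written by an AI system.

\section{Min-max construction}\label{s.minmax}

Let $(N^{n+1},g)$ be a complete connected manifold. We write $\cC(N)$ for the space of sets of finite perimeter, $P(E,U)$ for the perimeter of $E$ in $U$, and $P(E)=P(E,N)$. For an integrable function $h$, let
\[
\cA^h(E)=P(E)-\int_Eh .
\]
The $\bF$-distance between two sets is the sum of their $L^1$-distance and the varifold distance between their boundaries. Mean curvature is computed with respect to the outer normal $\nu$, so that it is positive for a Euclidean ball.

\begin{defn}\label{d.pmc}
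Let $h>0$ and $E\in\cC(N)$, and let $\Si=\partial E$ denote the support of $P(E,\cdot)$. We call $\Si$ an \emph{$h$-PMC boundary} if $P(E,\cdot)=\cH^n\llcorner\Si$ and $\Si$ is the image of a smooth, proper, almost embedded immersion with mean curvature $h$. Almost embedded means that $\Si$ is locally a finite union of embedded sheets, which may touch but do not cross.
\end{defn}

An $h$-PMC boundary need not be connected. If it is nonempty, it determines $E$: the constancy theorem determines $E$ up to taking the complement, and the complement has mean curvature $-h$.

\begin{defn}\label{d.width}
A map $\Psi:X\to\cC(N)$ on a finite cubical complex is \emph{admissible} if it is continuous in $L^1$, all the sets $\Psi(x)$ lie in one compact set, and it has no concentration of mass:
\[
\lim_{r\to0}\ \sup_{x\in X,\,y\in N}P(\Psi(x),B_r(y))=0 .
\]
For a subcomplex $Z\subset X$ and a map $\Phi:Z\to\cC(N)$, set
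\[
\bL^h(X,\Phi)=\inf\Big\{\sup_{x\in X}\cA^h(\Psi(x))\ :\ \Psi\text{ is admissible and }\Psi|_Z=\Phi\Big\}.
\]
\end{defn}

For closed manifolds we use the following theorem of Zhou. The index is recalled in Section \ref{s.stability}.

\begin{thm}[{\cite[Sections 1 and 3]{Zho20}}]\label{t.zhou}
Let $N^{n+1}$ be closed and connected, $3\le n+1\le7$, and let $h$ be a positive Morse function. There is a $C^\infty$-dense set of metrics $g$ with the following property. If $\Phi:Z\to\cC(N)$ is $\bF$-continuous and \eqref{e.nontrivial} holds, then there is an embedded $h$-PMC boundary $\partial E$ of index at most $\dim X$ with $\cA^h(E)=\bL^h(X,\Phi)$.
\end{thm}

The metrics in question are those for which $(g,h)$ is a \emph{good pair} in the sense of \cite[\S3.3]{Zho20}.

\begin{rmk}
Zhou defines the width by sequences of $\bF$-continuous maps whose restrictions to $Z$ converge to $\Phi$. This gives the same number as Definition \ref{d.width}. Indeed, $\cC(N)$ is contractible, so all extensions of $\Phi$ are homotopic relative to $Z$. The interpolation results of \cite[\S1.3]{Zho20} turn an admissible extension into such a sequence, without increasing $\sup\cA^h$ in the limit. Conversely, an $\bF$-continuous map on $Z$ that is close to $\Phi$ is joined to $\Phi$ by an $\bF$-continuous homotopy that stays close to $\Phi$ \cite[Section 3]{MN21}. A retraction of $X\times[0,1]$ onto $(X\times\{0\})\cup(Z\times[0,1])$ then corrects the values on $Z$, with an arbitrarily small increase of $\sup\cA^h$.
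\end{rmk}

Let $N$ be closed. The map $E\mapsto\partial E$ is a double cover from $\cC(N)$ onto the space of mod $2$ boundaries \cite{MN21}; let $\lambda$ be its characteristic class. A flat-continuous family of boundaries with no concentration of mass is a \emph{$p$-sweepout} if the pullback of $\lambda^p$ is nonzero. The width $\omega_p=\omega_p(N)$ is the infimum over $p$-sweepouts of the supremum of the mass. It suffices to use $\bF$-continuous sweepouts \cite[Section 3]{MN17} and, by restricting to the $p$-skeleton, complexes of dimension $p$.

The next lemma is the topological step in \cite{Dey23}. We include a proof in the form that we need.

\begin{lem}\label{l.gap}
Let $N$ be closed, $h>0$, and suppose that there is an admissible path $\Gamma$ from $\emptyset$ to $N$ with $P(\Gamma(t))\le W$. Then $\omega_1\le W$, and $\omega_{p+1}\le\omega_p+W$ for all $p\ge1$. Moreover, for every $p\ge1$ and $\ve>0$ there are a pair $(X,Z)$ with $\dim X=p+1$ and an $\bF$-continuous map $\Phi:Z\to\cC(N)$ such that
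\[
\max_Z\cA^h\circ\Phi\le\omega_p+\ve,\qquad
\omega_{p+1}-\|h\|_{L^1(N)}\le\bL^h(X,\Phi)\le\omega_p+W+\ve .
\]
\end{lem}

\begin{proof}
The loop $\partial\Gamma$ is a $1$-sweepout, so $\omega_1\le W$. Take an $\bF$-continuous $p$-sweepout on a $p$-dimensional complex $Y$ with mass at most $\omega_p+\ve$. It lifts to a map $\Phi:Z\to\cC(N)$ on a double cover $Z\to Y$, and $\Phi(\tau z)=N\setminus\Phi(z)$ for the deck transformation $\tau$. Let $X=Z\times[0,1]/Z\times\{1\}$ be the cone over $Z$. The map $(z,t)\mapsto\Phi(z)\cap\Gamma(1-t)$ is an admissible extension of $\Phi$ with perimeter at most $\omega_p+\ve+W$. Since $\cA^h\le P$, this gives both upper bounds in the display.

Now let $\Psi$ be any admissible extension. Extend it to the suspension $SZ$ by setting $\Psi(z,-t)=N\setminus\Psi(\tau z,t)$. The involution $(z,t)\mapsto(\tau z,-t)$ of $SZ$ is free, and $\partial\Psi$ descends to the quotient $T$. The space $T$ is the Thom space of the line bundle associated with $Z\to Y$. The pullback of $\lambda$ is the class $u$ of the cover $SZ\to T$, which is the Thom class. Under the Thom isomorphism, $u^{p+1}$ corresponds to the pullback of $\lambda^p$ to $Y$, which is nonzero. Thus $\partial\Psi$ defines a $(p+1)$-sweepout, and $\sup_XP\circ\Psi\ge\omega_{p+1}$. This gives the lower bound for $\bL^h$. Applied to the extension constructed above, it also gives $\omega_{p+1}\le\omega_p+W$.
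\end{proof}

\subsection{Preliminaries on stability}\label{s.stability}

The second variation of $\cA^h$ at an embedded $h$-PMC boundary $\Si$ is
\[
Q(f)=\int_\Si|\nabla f|^2-\big(|A|^2+\Ric(\nu,\nu)+\partial_\nu h\big)f^2 .
\]
The index of $\Si$ is the index of $Q$. We say that $\Si$ is stable in an open set $U$ if $Q\ge0$ on $C_c^\infty(\Si\cap U)$. This is equivalent to the existence of a positive supersolution of the Jacobi equation on $\Si\cap U$ \cite{FCS80}. In particular, stability is preserved under pullback by a local isometry.

We use the stable Bernstein theorem: for $2\le n\le5$, a complete, connected, two-sided, stable minimal immersion in $\R^{n+1}$ is flat. It is due to \cite{FCS80,dCP79,Pog81} for $n=2$, to \cite{CL24} for $n=3$, to \cite{CLMS24} for $n=4$ and to \cite{Maz24} for $n=5$. It is our only reason for excluding $n+1=7$. Following \cite{RST10}, we apply it after pulling back by the exponential map.

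\begin{lem}\label{l.curvature}
Let $2\le n\le5$. Suppose that $|\mathrm{sec}|\le1$ and $|h|+|\nabla h|\le\Lambda$ on $B_1(x)$, and that the embedded $h$-PMC boundary $\Si$ is stable in $B_1(x)$. Give the balls $\tilde B_t\subset T_xN$, $t\le 1$, the metric $\exp_x^*g$, and let $\tilde\Si=\exp_x^{-1}(\Si)\cap\tilde B_1$. Then $|A|\le C(n,\Lambda)$ on $\tilde\Si\cap\tilde B_{1/4}$.
\end{lem}

\begin{proof}
The map $\exp_x$ is a local diffeomorphism on $\tilde B_1$, so $\tilde\Si$ is properly embedded and stable. The injectivity radius of the pulled-back metric is bounded below on $\tilde B_{1/2}$ by a dimensional constant. Hence every point of $\tilde B_{1/2}$ has a harmonic chart of uniform size in which the metric is bounded in $C^{1,1/2}$ \cite{JK82}.

Suppose that the estimate fails along a sequence. Choose points that maximize $|A|\dist(\cdot,\partial\tilde B_{1/2})$ on $\tilde\Si\cap\tilde B_{1/2}$, and rescale so that $|A|=1$ at these points. Then $|A|\le2$ on balls whose radii tend to infinity. The rescaled metrics converge to the Euclidean one in $C^{1,1/2}_{\rm loc}$, while $\Ric$, $h$ and $\nabla h$ tend to zero uniformly. By Schauder estimates, a subsequence of the pointed hypersurfaces converges in $C^2_{\rm loc}$ to a complete two-sided minimal immersion in $\R^{n+1}$. The limit is stable and has $|A|=1$ at one point, which contradicts the stable Bernstein theorem.
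\end{proof}

We also use the compactness theorem of \cite[Section 2]{Zho20}. Its proof is local, and gives the following statement.

\begin{thm}\label{t.compact}
Let $3\le n+1\le7$, and suppose that $g_j\to g$ and $h_j\to h$ smoothly on compact subsets of $M$. Let $\Si_j$ be embedded $h_j$-PMC boundaries for $g_j$, defined in open sets that exhaust $M$, with uniformly bounded area and index. Then a subsequence converges as varifolds, possibly with multiplicity, to a smooth, proper, almost embedded hypersurface of mean curvature $h$, which may be empty. The convergence is smooth and graphical away from finitely many points.
\end{thm}

\begin{rmk}\label{r.mult}
Write $\Si_j=\partial E_j$, and assume that $E_j\to E$ in $L^1_{\rm loc}$. If $h>0$, then the limit is the $h$-PMC boundary $\partial E$, and $P(E_j,\cdot)\to P(E,\cdot)$ as Radon measures; compare \cite{ZZ19}. Indeed, near a point of smooth convergence $\Si_j$ consists of ordered graphs whose outer normals point alternately up and down. Consecutive limit graphs therefore have upward mean curvatures $h$ and $-h$, in some order. Two smooth functions have the same second derivatives almost everywhere on the set where they agree, so these graphs meet in a null set. Hence almost every point of the limit has multiplicity one and lies in the reduced boundary of $E$.
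\end{rmk}

\section{Area estimate}\label{s.area}

In this section $N$ is closed and connected, and $2\le n\le5$. The main result is Proposition \ref{p.area}. It is deduced from Propositions \ref{p.stable} and \ref{p.points}, which are proved in Section \ref{s.proofs}.

\begin{defn}\label{d.controlled}
Let $s:N\to(0,1]$ be $1$-Lipschitz and $\Lambda\ge1$. We say that $(N,g,h,s)$ is \emph{$\Lambda$-controlled} if
\[
|\mathrm{sec}|\le s^{-2},\qquad \Lambda^{-1}\le h\le\Lambda s^{-1},\qquad |\nabla\log h|\le\Lambda s^{-1}.
\]
For a Borel set $U\subset N$ we then put
\[
U^+=\bigcup_{y\in U}B_{s(y)}(y),\qquad \mu(U)=\int_U\frac{1}{hs^2}.
\]
\end{defn}

For the rest of this section $(N,g,h,s)$ is $\Lambda$-controlled, $\Si=\partial E$ is an embedded $h$-PMC boundary, and $C$ denotes constants that depend only on $n$ and $\Lambda$. On a ball $B_{s(x)/2}(x)$, the functions $s$ and $h$ are comparable to their values at $x$, and volume comparison holds with dimensional constants.

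\begin{pro}\label{p.stable}
There is $\theta=\theta(n,\Lambda)\in(0,\frac1{12})$ such that if $r\le s(x)/2$ and $\Si$ is stable in $B_r(x)$, then
\[
\cH^n(\Si\cap B_{\theta r}(x))\le\frac{C}{h(x)r^2}\vol(B_{\theta r}(x)).
\]
\end{pro}

\begin{pro}\label{p.points}
If $\Si$ has index at most $k$, there is a set $Y\subset N$ of at most $k$ points such that $\Si$ is stable in $B_{\dist(x,Y)/3}(x)$ for every $x\notin Y$. Here $\dist(x,\emptyset)=\infty$.
\end{pro}

\begin{pro}\label{p.area}
Suppose that $\Si$ has index at most $k$. Let $U\subset N$ be a Borel set and $v=\mu(U^+)$. Then
\[
\cH^n(\Si\cap U)\le C(k+1)\big(v+v^{\frac{n-1}{n+1}}\big).
\]
\end{pro}

\begin{proof}
Let $Y=\{x_1,\dots,x_\ell\}$ be given by Proposition \ref{p.points}, and put
\[
r(x)=\min\{s(x)/2,\ \dist(x,Y)/3\},\qquad B(x)=B_{\theta r(x)}(x),\qquad B'(x)=B_{\theta r(x)/2}(x).
\]
The function $r$ is $\frac12$-Lipschitz. If $y\notin Y$ and $x\in B'(y)$, then $r(y)/2\le r(x)\le2r(y)$. Consequently $y\in B(x)\subset B_{3\theta r(y)}(y)$, and $\vol B(x)\le C\vol B'(y)$ by the Bishop--Gromov inequality. Thus for $y\in U\setminus Y$,
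\[
1\le C\int_{U^+\setminus Y}\frac{\mathbf 1_{B(x)}(y)}{\vol B(x)}\,dx .
\]
We integrate over $y\in\Si\cap U$ and apply Proposition \ref{p.stable}, to obtain
\begin{equation}\label{e.integral}
\cH^n(\Si\cap U)\le C\int_{U^+\setminus Y}\frac{\cH^n(\Si\cap B(x))}{\vol B(x)}\,dx\le C\int_{U^+}\frac1{hr^2}.
\end{equation}

Write $d_i=\dist(\cdot,x_i)$ and $s_i=s(x_i)$. If $\dist(x,Y)\ge s(x)/4$, then $r(x)\ge s(x)/12$. Otherwise, for a nearest point $x_i$ we have $r(x)=d_i(x)/3$ and $d_i(x)<s_i/3$. Therefore
\begin{equation}\label{e.split}
\int_{U^+}\frac1{hr^2}\le Cv+C\sum_{i=1}^\ell\int_{U^+\cap B_{s_i/2}(x_i)}\frac1{hd_i^2}.
\end{equation}
Let $0<t\le\frac12$. The part of the $i$-th integral where $d_i\ge ts_i$ is at most $Ct^{-2}v$. Since $h\ge\Lambda^{-1}$, $s_i\le1$ and $n\ge2$, volume comparison bounds the remaining part by
\[
C\int_0^{ts_i}\varrho^{\,n-2}\,d\varrho\le Ct^{n-1}.
\]
We may assume that $U\neq\emptyset$, so $v>0$. The choice $t=\min\{\frac12,v^{1/(n+1)}\}$ in \eqref{e.integral} and \eqref{e.split} proves the proposition.
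\end{proof}

\subsection{Proofs of Propositions}\label{s.proofs}

\subsubsection{Proof of Proposition \ref{p.stable}}
Rescale so that $r=1$. On $B_1(x)$ we then have
\[
|\mathrm{sec}|\le1,\qquad h+|\nabla h|\le C,\qquad h\ge\kappa:=C^{-1}h(x),
\]
and we must prove that
\begin{equation}\label{e.goal}
\cH^n(\Si\cap B_\theta(x))\le C\kappa^{-1}\vol(B_\theta(x)).
\end{equation}
Let $\tilde\Si$ and $\tilde E$ be the preimages of $\Si$ and $E$ in $\tilde B_1$. We work in a harmonic chart of uniform size around $0\in\tilde B_{1/4}$, in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ and $|\partial g_{ij}|\le C$. By Lemma \ref{l.curvature}, the Euclidean second fundamental form of $\tilde\Si$ is bounded by $C$ in this chart.

We choose constants $\delta_0\gg\delta\gg\theta$, in this order, depending only on $n$ and $\Lambda$. We may assume that there is a point $y\in\tilde\Si\cap\tilde B_{3\theta}$, since otherwise \eqref{e.goal} is trivial. After a rigid motion of the chart, $y$ is the origin and $T_y\tilde\Si=\R^n\times\{0\}$. Let $D_t\subset\R^n$ and $\mathbb B_t\subset\R^{n+1}$ be the coordinate balls centered at the origin. We take $\theta$ so small that $\tilde B_{3\theta}\subset\mathbb B_\delta$.

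\emph{Step 1: the sheets.}
By the curvature bound, each point of $\tilde\Si\cap\mathbb B_{3\delta}$ lies in a piece of $\tilde\Si$ that is a graph, with small gradient and bounded second derivatives, over a disc of radius $4\delta_0$ in its tangent plane. The tangent planes at any two of these points make an angle of at most $C\sqrt\delta$. Indeed, if the angle is $\alpha\gg\sqrt\delta$, then the two pieces meet within distance $C\delta/\alpha$. Their tangent planes at the intersection still make an angle of at least $\alpha-C\delta/\alpha>0$, which contradicts embeddedness.

Hence each point of $\tilde\Si\cap\mathbb B_{3\delta}$ lies on the graph of a function $u:D_{\delta_0}\to\R$ which is contained in $\tilde\Si$ and satisfies
\[
|Du|\le1,\quad |D^2u|\le C\quad\text{on }D_{\delta_0},\qquad |Du|\le C\sqrt\delta\quad\text{on }D_\delta .
\]
Two such graphs are equal or disjoint. Let $u_1<\dots<u_m$ be those with $|u_i(0)|\le2\delta$, and let $S_i$ be the graph of $u_i$. The $S_i$ cover $\tilde\Si\cap\mathbb B_\delta$, and $|u_i|\le3\delta$ on $D_\delta$.

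The segment $\{0\}\times[-2\delta,2\delta]$ meets $\tilde\Si$ exactly at the points $(0,u_i(0))$, and does so transversally. It therefore enters and leaves $\tilde E$ alternately. Let $I$ be the set of $i<m$ such that the outer normal points up on $S_i$ and down on $S_{i+1}$. Then $\#I\ge(m-2)/2$.

\emph{Step 2: the thickness of a gap.}
We claim that
\begin{equation}\label{e.thick}
\int_{D_\delta}(u_{i+1}-u_i)\ge C^{-1}\kappa\qquad\text{for } i\in I .
\end{equation}
Let $d$ be the signed Riemannian distance to $S_i$, positive above $S_i$. Since $S_i$ is a graph of bounded curvature over $D_{\delta_0}$, $|\mathrm{sec}|\le1$ and $\delta\ll\delta_0$, the function $d$ is smooth on $\mathbb B_{10\delta}$. Moreover $|\nabla^2d|\le C$ there and along the normal geodesics back to $S_i$. We have $\Delta d=h\ge\kappa$ on $S_i$. Along these geodesics, the Riccati equation gives
\[
\partial_t\Delta d=-|\nabla^2d|^2-\Ric(\nabla d,\nabla d)\ge-C.
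\]
Thus $\Delta d\ge\kappa-Cd$ wherever $d\ge0$.

Let $S$ be the part of $S_{i+1}$ over $D_\delta$, with its outer normal $\nu$. On $S$ we have $0<d\le2(u_{i+1}-u_i)$. The vector $\nabla d$ is within $C\sqrt\delta$ of the upward unit normal to the horizontal plane, and $\nu$ is within $C\sqrt\delta$ of the downward one. Hence $\langle\nabla d,\nu\rangle\le0$. Also $\nabla^2d(\nabla d,\cdot)=0$, and the component of $\nu$ orthogonal to $\nabla d$ has length $|\nabla^Sd|$. It follows that
\[
\Delta_Sd=\Delta d-\nabla^2d(\nu,\nu)-h\langle\nabla d,\nu\rangle\ge\kappa-Cd-\beta|\nabla^Sd|^2
\]
for some $\beta=\beta(n,\Lambda)\ge1$. The function $w=e^{\beta d}-1$ therefore satisfies
\[
0\le w\le Cd,\qquad \Delta_Sw\ge\kappa-Cd .
\]
Fix $\eta\in C_c^\infty(D_\delta)$ with $0\le\eta\le1$ and $\eta=1$ on $D_{\delta/2}$, and regard it as a function on $S$. The Christoffel symbols and the mean curvature are bounded, so $|\Delta_S\eta|\le C$. Integration by parts gives
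\[
\kappa\int_S\eta\le\int_Sw\,\Delta_S\eta+C\int_Sd\le C\int_{D_\delta}(u_{i+1}-u_i),
\]
which is \eqref{e.thick}.

Since $\sum_{i\in I}(u_{i+1}-u_i)\le6\delta$ on $D_\delta$, we conclude that $\#I\le C/\kappa$. As $\kappa\le C$, also $m\le C/\kappa$. Thus
\begin{equation}\label{e.upstairs}
\cH^n(\tilde\Si\cap\tilde B_{3\theta})\le C\kappa^{-1}.
\end{equation}

\emph{Step 3: descent to $N$.}
Let $n_t(z)$ be the number of preimages of $z$ in $\tilde B_t$ under $\exp_x$. Any two points $z,z'\in B_\theta(x)$ are joined by a path of length less than $2\theta$. The lifts of this path that start in $\tilde B_\theta$ stay in $\tilde B_{3\theta}$, and distinct lifts have distinct endpoints. Hence $n_\theta(z)\le n_{3\theta}(z')$. With $n_*=\max_{z\in B_\theta(x)}n_\theta(z)$, the area formula gives
\[
n_*\,\cH^n(\Si\cap B_\theta(x))\le\cH^n(\tilde\Si\cap\tilde B_{3\theta}),\qquad
C^{-1}\le\vol(\tilde B_\theta)\le n_*\vol(B_\theta(x)).
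\]
These inequalities and \eqref{e.upstairs} imply \eqref{e.goal}. \qed

\subsubsection{Proof of Proposition \ref{p.points}}
If $\Si$ is stable, take $Y=\emptyset$. Otherwise consider, as in \cite{Son23c}, the stability radius
\[
\varrho(x)=\sup\{t:\Si\text{ is stable in }B_t(x)\}.
\]
It is positive, finite and $1$-Lipschitz. Put $N_0=N$. As long as $N_{i-1}$ is nonempty, let $x_i$ minimize $\varrho$ on $N_{i-1}$, and define the compact set
\[
N_i=\{x\in N_{i-1}:\dist(x,x_i)\ge3\varrho(x)\}.
\]
If $j<i$, then $\varrho(x_j)\le\varrho(x_i)\le\dist(x_i,x_j)/3$. So the balls $B_{3\varrho(x_i)/2}(x_i)$ are disjoint, and $\Si$ is unstable in each of them. Hence $N_\ell=\emptyset$ for some $\ell\le k$. For $Y=\{x_1,\dots,x_\ell\}$, this says that $\dist(x,Y)<3\varrho(x)$ for all $x$. \qed

\section{Proof of the main theorem}

Let $(M,g)$ be tame, with $s$ as in Definition \ref{d.tame} and $3\le n+1\le6$. Let $h$ be uniformly positive. As in \cite{Mon16,CDLZZ26}, we approximate $M$ by doubles of compact domains. To prevent area from being lost in the second half of the double, we shrink that half conformally and increase $h$ there, in such a way that Proposition \ref{p.area} still applies.

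\begin{lem}\label{l.approx}
There are a constant $\Lambda$, compact domains $D_j$ that exhaust $M$, and closed connected $\Lambda$-controlled manifolds $(N_j,g_j,h_j,s_j)$ containing $D_j$, such that the following hold.
\begin{enumerate}
\item Each $(g_j,h_j)$ is a good pair, and $(g_j,h_j)\to(g,h)$ smoothly on compact subsets of $M$.
\item For every $\ve>0$ there is a compact set $K\subset M$ such that, for all large $j$,
\[
\mu_j(N_j\setminus K)+\int_{N_j\setminus K}h_j<\ve .
\]
\item $\int_{N_j}s_j^{-1}\le C_0$, where $C_0$ depends on $(M,g,s)$ but not on $h$ or $j$.
\end{enumerate}
Here $\mu_j$ is the measure of Definition \ref{d.controlled}, and integrals over $N_j$ are taken with respect to $g_j$.
\end{lem}

\begin{proof}
If $M$ is closed, take $N_j=D_j=M$ and $s_j=s/2$, and approximate $(g,h)$ by good pairs. Assume that $M$ is not closed. The metric $s^{-2}g$ is complete and has bounded sectional curvature. So it admits a smooth proper function $\rho\ge0$ with bounded gradient and Hessian \cite{Tam10}. In terms of $g$,
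\[
|\nabla\rho|\le Cs^{-1},\qquad |\nabla^2\rho|\le Cs^{-2}.
\]
In this proof $C$ denotes constants that depend only on $(M,g,s)$.

Choose a regular value $b_j\in(j+1,j+2)$ of $\rho$. For large $j$, let $D_j$ be the component of $\{\rho\le b_j\}$ that contains a fixed base point, and let $N_j$ be the double of $D_j$. Extend $g,h,s$ smoothly from $D_j$ to $\bar g,\bar h,\bar s$ on $N_j$, with $\frac12\inf h\le\bar h\le2\sup h$ and $0<\bar s\le2$. Then choose $\sigma=\sigma_j\in(0,1)$ so small that
\begin{equation}\label{e.sigma}
\sigma^2|\mathrm{sec}_{\bar g}|+\sigma|\nabla\bar s|+\sigma|\nabla\log\bar h|\le1\ \text{ on }N_j,\qquad
\sigma^{n-1}\int_{N_j}\bar s^{-2}\,d\!\vol_{\bar g}\le\frac1j .
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let $\varphi=\sigma+(1-\sigma)\chi(\rho-j)$ on $D_j$, and $\varphi=\sigma$ elsewhere. With respect to $\bar g$ we have $|\nabla\varphi|\le C\bar s^{-1}$ and $|\nabla^2\varphi|\le C\bar s^{-2}$. For a constant $a\in(0,\frac12]$, define
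\[
\hat g=\varphi^2\bar g,\qquad \hat h=\varphi^{-2}\bar h,\qquad s_j=a\varphi^2\bar s .
\]
We use tameness on $D_j$ and \eqref{e.sigma} outside $D_j$. The formulas for a conformal change give
\begin{align*}
|\mathrm{sec}_{\hat g}|&\le C\varphi^{-2}\big(|\mathrm{sec}_{\bar g}|+\varphi^{-1}|\nabla^2\varphi|+\varphi^{-2}|\nabla\varphi|^2\big)\le Ca^2s_j^{-2},\\
|\nabla s_j|_{\hat g}&\le a\big(2\bar s|\nabla\varphi|+\varphi|\nabla\bar s|\big)\le Ca,\\
|\nabla\log\hat h|_{\hat g}&\le\varphi^{-1}\big(|\nabla\log\bar h|+2\varphi^{-1}|\nabla\varphi|\big)\le C\big(1+\sup_M|\nabla\log h|\big)s_j^{-1}.
\end{align*}
Also $\hat h\ge\frac12\inf h$ and $s_j\hat h\le2\sup h$. Fix $a$, independently of $h$ and $j$, so that $|\mathrm{sec}_{\hat g}|\le\frac12s_j^{-2}$ and $|\nabla s_j|_{\hat g}\le\frac12$. Then $(N_j,\hat g,\hat h,s_j)$ is $\Lambda$-controlled with $\Lambda$ independent of $j$, and remains so after a small perturbation of $(\hat g,\hat h)$.

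Let $\pi_j$ be the measure $\varphi^{n-1}\bar s^{-2}\,d\!\vol_{\bar g}$. Then
\[
\frac{d\!\vol_{\hat g}}{\hat hs_j^2}=\frac{\pi_j}{a^2\bar h},\qquad
\hat h\,d\!\vol_{\hat g}=\bar h\bar s^2\,\pi_j,\qquad
\frac{d\!\vol_{\hat g}}{s_j}=\frac{\bar s}{a}\,\pi_j .
\]
By \eqref{e.sigma}, $\pi_j(N_j\setminus K)\le\int_{M\setminus K}s^{-2}+1/j$ for every compact $K\subset D_j$, including $K=\emptyset$. This proves (2) and (3) for $(\hat g,\hat h)$. Finally, $(\hat g,\hat h)=(g,h)$ on $D_j\cap\{\rho\le j\}$. We approximate $\hat h$ by a Morse function $h_j$, and then $\hat g$ by a metric $g_j$ such that $(g_j,h_j)$ is a good pair. If the approximations are close enough, all three properties hold.
\end{proof}

Properties (1) and (2) imply that $\mu_j(N_j)$ is bounded and that $\|h_j\|_{L^1(N_j)}\to\|h\|_{L^1(M)}$.

\begin{pro}\label{p.noloss}
Let $\Si_j=\partial E_j\subset N_j$ be embedded $h_j$-PMC boundaries of index at most $k$. Then there is an $h$-PMC boundary $\partial E\subset M$ of finite area such that, along a subsequence,
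\[
P(E_j)\to P(E)\qquad\text{and}\qquad\cA^{h_j}(E_j)\to\cA^h(E).
\]
If $\cA^h(E)>0$, then $\partial E$ is nonempty.
\end{pro}

\begin{proof}
Proposition \ref{p.area} with $U=N_j$ bounds the areas of the $\Si_j$. By Theorem \ref{t.compact} and Remark \ref{r.mult}, along a subsequence $E_j\to E$ in $L^1_{\rm loc}(M)$, where $\partial E$ is an $h$-PMC boundary of finite area, and $P(E_j,\cdot)\to P(E,\cdot)$ as Radon measures on $M$.

Given $\ve>0$, let $K$ be as in Lemma \ref{l.approx}(2), and let $K'$ be its closed $2$-neighborhood in $M$. For large $j$ we have $(N_j\setminus K')^+\subset N_j\setminus K$. By Proposition \ref{p.area},
\[
\cH^n(\Si_j\setminus K')\le C(k+1)\big(\ve+\ve^{\frac{n-1}{n+1}}\big).
\]
Since $\ve$ is arbitrary, $P(E_j)\to P(E)$. Lemma \ref{l.approx}(2) also gives $\int_{E_j}h_j\to\int_Eh$. The last assertion holds because $\cA^h(\emptyset)=0$ and $\cA^h(M)<0$.
\end{proof}

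\begin{lem}\label{l.spectrum}
There are constants $b>0$ and $W\ge1$, independent of $h$, such that the following hold for all large $j$.
\begin{enumerate}
\item $\omega_p(N_j)\ge b\,p^{1/(n+1)}$ for all $p\ge1$.
\item There is an admissible path from $\emptyset$ to $N_j$ with perimeter at most $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the lower bound of Gromov and Guth; see \cite[Section 8]{MN17}. Its proof uses only $p$ disjoint balls of radius comparable to $p^{-1/(n+1)}$. These can be placed in one fixed coordinate ball of $M$, on which $g_j\to g$.

For (2), take a maximal disjoint family of balls $B_{t_i/40}(x_i)\subset N_j$ with $t_i=s_j(x_i)$. Since $s_j$ is $1$-Lipschitz, the balls $B_{t_i/10}(x_i)$ cover $N_j$. By the coarea formula and the Bishop--Gromov inequality, there are radii $r_i\in(t_i/10,t_i/5)$ with
\[
P(B_{r_i}(x_i))\le\frac{10}{t_i}\vol(B_{t_i/5}(x_i))\le C(n)\int_{B_{t_i/40}(x_i)}s_j^{-1}.
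\]
Concatenate the paths
\[
t\mapsto B_{r_1}(x_1)\cup\dots\cup B_{r_{i-1}}(x_{i-1})\cup B_t(x_i),\qquad 0\le t\le r_i .
\]
The map $\exp_{x_i}$ is a local diffeomorphism near the closed ball of radius $r_i$, and $\partial B_t(x_i)$ lies in the image of a round sphere. So the resulting path has no concentration of mass, and $P(B_t(x_i))\le C(n)$. By Lemma \ref{l.approx}(3), its perimeter is at most $C(n)(C_0+1)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}}
Let $\delta=\|h\|_{L^1(M)}$, let $b$ and $W$ be as in Lemma \ref{l.spectrum}, and set
\[
\gamma=\Big(\frac b8\Big)^{1/n}\min\Big\{1,\frac b{32W}\Big\}.
\]
We may assume that $\gamma\delta^{-1/n}\ge1$, which implies $\delta\le b/8$. Put $q=\lfloor(b/8\delta)^{(n+1)/n}\rfloor\ge1$. Then
\begin{equation}\label{e.q}
4\delta q\le\frac b2\,q^{1/(n+1)},\qquad q^{1/(n+1)}\ge\frac12\Big(\frac b{8\delta}\Big)^{1/n}.
\end{equation}

Fix $j$ so large that Lemma \ref{l.spectrum} applies and $\|h_j\|_{L^1(N_j)}<2\delta$, and write $\omega_p=\omega_p(N_j)$. Call $p\in\{1,\dots,q-1\}$ \emph{wide} if $\omega_{p+1}-\omega_p>4\delta$. For a wide $p$, Lemma \ref{l.gap} shows that $4\delta<W$. With $\ve=\delta$, it also provides $(X,\Phi)$ with $\dim X\le q$ and
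\[
\max_Z\cA^{h_j}\circ\Phi\le\omega_p+\delta<\bL^{h_j}(X,\Phi)\le\omega_p+2W .
\]
By Theorem \ref{t.zhou}, there is an embedded $h_j$-PMC boundary of index at most $q$ whose energy lies in $[\omega_p,\omega_p+2W]$.

By \eqref{e.q}, the total length of the intervals $[\omega_p,\omega_{p+1}]$ with $p$ wide is at least
\[
\omega_q-\omega_1-4\delta q\ge\frac b2\,q^{1/(n+1)}-W\ge8W\gamma\delta^{-1/n}-W\ge4Wm .
\]
Let $p_1$ be the first wide index, and let $p_{i+1}$ be the first wide index with $\omega_{p_{i+1}}\ge\omega_{p_i}+3W$, for as long as there is one. Every interval $[\omega_p,\omega_{p+1}]$ has length at most $W$. So those with $p$ wide are covered by the intervals $[\omega_{p_i},\omega_{p_i}+4W]$, and there are at least $m$ indices $p_i$. We obtain embedded $h_j$-PMC boundaries $\partial E_{j,1},\dots,\partial E_{j,m}$ of index at most $q$ with
\[
\cA^{h_j}(E_{j,1})\ge b,\qquad \cA^{h_j}(E_{j,i+1})\ge\cA^{h_j}(E_{j,i})+W .
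\]

Neither $m$ nor $q$ depends on $j$. Let $j\to\infty$ and apply Proposition \ref{p.noloss} to each of the $m$ sequences. This gives $h$-PMC boundaries $\partial E_1,\dots,\partial E_m\subset M$ of finite area whose energies satisfy the same inequalities. They are nonempty because their energies are positive. They are distinct because a nonempty $h$-PMC boundary determines the set that it bounds. \qed

\begin{rmk}
When $M$ is closed and $h=c$, the same count can be applied directly to \cite[Theorem 1.1]{Dey23}. For small $c$ it gives at least $\gamma'c^{-1/n}$ closed $c$-CMC hypersurfaces with optimal regularity, in every dimension $n+1\ge3$.
\end{rmk}

\subsection*{Proof of Theorem \ref{t.attained}}
Let $L=\bL^h(X,\Phi)$. For large $j$ we may regard $\Phi$ as a map into $\cC(N_j)$; let $L_j$ be its width there. We claim that $L_j\to L$.

An admissible extension in $M$ has bounded perimeter and takes its values in subsets of one compact set. It is therefore admissible in $N_j$ for large $j$, and Lemma \ref{l.approx}(1) gives $\limsup L_j\le L$.

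For the opposite inequality, let $\ve>0$. Since $M$ is complete and has finite volume, the coarea formula provides a bounded smooth open set $\Omega$ with $P(\Omega)<\ve$ that contains any given compact set. We choose it to contain the set $K$ of Lemma \ref{l.approx}(2) and all the sets $\Phi(z)$. Let $\Psi_j$ be an admissible extension in $N_j$ with $\sup\cA^{h_j}\circ\Psi_j\le L_j+\ve$. The perimeters of the sets $\Psi_j(x)$ are bounded independently of $j$. The map $x\mapsto\Psi_j(x)\cap\Omega$ is an admissible extension of $\Phi$ in $M$, and $P(F\cap\Omega)\le P(F,\Omega)+P(\Omega)$ for every set $F$. Hence
\[
L\le\sup_{x\in X}\cA^h(\Psi_j(x)\cap\Omega)\le L_j+3\ve+o(1)\qquad\text{as }j\to\infty,
\]
which proves the claim.

It follows that \eqref{e.nontrivial} holds in $N_j$ for large $j$. Theorem \ref{t.zhou} gives embedded $h_j$-PMC boundaries of index at most $\dim X$ and energy $L_j$. By Proposition \ref{p.noloss}, there is a nonempty $h$-PMC boundary $\partial E\subset M$ of finite area with $\cA^h(E)=L$. \qed

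\end{document}
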